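\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}

\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\Hup}{\tilde{H}_{\alpha}^{\uparrow}}
\newcommand{\Id}{\mathds{1}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{Uniform continuity bound for sandwiched R\'enyi conditional entropy\\
of order $\alpha>1$, and when it is tight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a continuity bound in trace distance for the sandwiched R\'enyi conditional entropy with $\alpha\in(1,\infty)$. It does not depend on the conditioning system and is strictly smaller than the earlier bounds for these orders. We show that it is exactly optimal if and only if an explicit multiple of the identity is a sum of $d_A^2$ projections. For each fixed order and distance, this is the case for all large enough $d_A$. For all other parameters it is optimal up to a relative error of $1/(d_A^2-1)$.
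\end{abstract}

\section{Introduction}

The sandwiched R\'enyi conditional entropy~\cite{Lennert13,Wilde14} measures how unpredictable a system $A$ is to an observer who holds a system $B$. With $\theta=(\alpha-1)/\alpha$, it is given by
\begin{align*}
\Hup(A|B)_\rho=\sup_{\xi_B}\frac{1}{1-\alpha}\log\tr\left(\xi_B^{-\theta/2}\rho_{AB}\,\xi_B^{-\theta/2}\right)^{\alpha},
\end{align*}
where $\xi_B$ ranges over states. The orders $\alpha>1$ interpolate between the von Neumann entropy and the min-entropy, and they govern privacy amplification~\cite{Dupuis23}. There $B$ belongs to an adversary, so a useful continuity bound must not involve its dimension.

Suppose that $\frac12\norm{\rho_{AB}-\sigma_{AB}}_1\le\epsilon<1-1/D$, where $D=d_A^2$. For $\alpha=1$, Berta et al.~\cite{Berta26} recently sharpened the Alicki--Fannes--Winter bound~\cite{Alicki04,Winter16} on the entropy difference to the optimal value $h_2(\epsilon)+\epsilon\log(D-1)$, where $h_2$ is the binary entropy. Marwah and Dupuis~\cite{MD22} gave bounds for all other $\alpha\ge1/2$. For $\alpha\in[1/2,1)$, Cheng and Liu~\cite{CL26} then showed that the optimal value is
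\begin{align}
\frac{1}{1-\alpha}\log\left((1-\epsilon)^\alpha+\epsilon^\alpha(D-1)^{1-\alpha}\right).\label{eq:CL}
\end{align}
To our knowledge, the optimal value has not been found for $1<\alpha<\infty$, even for classical states.

This paper treats these orders. In Theorem~\ref{th:main}, we prove that
\begin{align}
\left|\Hup(A|B)_\sigma-\Hup(A|B)_\rho\right|\le\Omega(\epsilon):=\frac1\theta\log\max_{1\le k\le(1-\epsilon)D}\ \frac{\epsilon+(1-\epsilon)k^{-\theta}}{\left((1-\epsilon)^\alpha k^{1-\alpha}+\epsilon^\alpha(D-k)^{1-\alpha}\right)^{1/\alpha}},\label{eq:Omega}
\end{align}
where $k$ is a real number. If $A$ is classical, the same holds with $D=d_A$. The choice $k=1$ gives Eq.~\eqref{eq:CL}, but the maximizer $k_*$ is often larger than $1$, and Eq.~\eqref{eq:CL} is in general not a valid bound for $\alpha>1$.

In Theorem~\ref{th:tight}, we prove that $\Omega(\epsilon)$ is the optimal bound if and only if $k_*\Id$ is a sum of $D$ projections. The numbers with this property are known explicitly~\cite{KRS02}. For example, for $\alpha=2$ and $d_A=4$ our bound is optimal for every $\epsilon\in[0.02,0.89]$. When the condition fails we do not determine the optimal bound, but we show that it is at least $(1-\frac1{D-1})\Omega(\epsilon)$, and that its ratio to $\Omega(\epsilon)$ tends to $1$ as $\epsilon\to0$.

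From~\cite{Berta26,CL26} we borrow the idea of linearizing the entropy at a partially depolarized state. For $\alpha>1$, the spectrum of the resulting operator is too wide when $k_*>1$, and it has to be truncated without losing three other operator inequalities. We do this in Lemma~\ref{lem:trunc}, which is the main new step. It rests on an integral representation of matrix powers in the spirit of Frenkel's formula and the operator layer cake theorem for the logarithm~\cite{Frenkel23,CGLL25}.

For $\alpha>1$, Marwah and Dupuis~\cite{MD22} used duality to obtain the bound
\begin{align}
\frac{1}{1-\beta}\log\left((1+\delta)^{1-\beta}\left(1+\delta^\beta D^{1-\beta}\right)-\delta\right),\qquad \delta=\sqrt{2\epsilon},\quad\beta=\frac1{1+\theta},\label{eq:MD}
\end{align}
and asked for an improvement. Beigi and Goodarzi~\cite{BG23} proved the bound $\frac1\theta\log(1+2\epsilon D^\theta)$. The strongest earlier result we know of is due to Bluhm, Capel, Gondolf and M\"obus~\cite{BCGM}. It reads $\frac1\theta\log\min\{C_1,C_2,C_3\}$, where
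\begin{align}
\begin{gathered}
C_1=1+\epsilon D^\theta,\qquad C_2=(1+\epsilon)^\theta(1+\epsilon D^\theta)-\epsilon^{1+\theta},\\
C_3=\left((1+\epsilon)^{\alpha-1}(1+\epsilon D^{\alpha-1})-\epsilon^\alpha\right)^{1/\alpha}.
\end{gathered}\label{eq:BCGM}
\end{align}
Corollary~\ref{cor:closed} shows that $\Omega(\epsilon)$ is strictly smaller than each of these bounds. Jabbour and Datta~\cite{JD20} found the optimal bound for classical $B$ and $\alpha<1$. We do the same for $\alpha>1$, for all parameters, in Appendix~\ref{app:classical}. (See also~\cite{TT26} for bounds in terms of fidelity.)

\section{Uniform continuity bound for $\alpha>1$}

All systems are finite dimensional, $d_A\ge2$, and logarithms are natural. We fix $\alpha\in(1,\infty)$, so that $\theta\in(0,1)$. A Hermitian matrix $K$ has positive and negative parts $K_\pm\ge0$. In operator inequalities, a scalar stands for that multiple of the identity.

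We treat two settings together. For general states we put $r=d_A$, and for states that are classical on $A$ we put $r=1$. In both, $D=rd_A$. Let $S_1=\Id,S_2,\dots,S_D$ be the Weyl unitaries on $A$ in the first setting, and the cyclic shifts in the second. Every state $\tau_{AB}$ of the given setting satisfies
\begin{align}
\bar\tau:=r\,\Id_A\otimes\tau_B=\sum_{j=1}^DS_j\tau S_j^\dagger\ \ge\ \tau.\label{eq:twirl}
\end{align}
It is convenient to replace the entropy by the continuous function
\begin{align*}
N(\rho):=r^{-\theta}e^{-\theta\Hup(A|B)_\rho}=r^{-\theta}\inf_{\xi_B>0}\norm{\xi_B^{-\theta/2}\rho\,\xi_B^{-\theta/2}}_\alpha .
\end{align*}
The standard bounds $-\log r\le\Hup(A|B)\le\log d_A$~\cite{TomamichelBook} become $D^{-\theta}\le N\le1$.

Our first lemma is a dual formula for $N$. It combines known facts from~\cite{Beigi13,HT16}, and a version for $\alpha<1$ is used in~\cite{CL26}.

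\begin{lemma}\label{lem:dual}
For a state $\tau_{AB}$ with $\tau_B>0$, let $G(\tau):=\bar\tau^{-\theta/2}\tau^\theta\bar\tau^{-\theta/2}$. Then $\tr\sigma G(\tau)\le N(\sigma)$ for every state $\sigma_{AB}$. For every state $\rho_{AB}>0$ there is a state $\omega_{AB}>0$, classical on $A$ if $\rho$ is, such that
\begin{align}
\rho=N(\rho)\,\bar\omega^{\theta/2}\omega^{1-\theta}\bar\omega^{\theta/2},\qquad\text{and hence}\qquad\tr\rho\,G(\omega)=N(\rho).\label{eq:omega}
\end{align}
\end{lemma}
\begin{proof}
By continuity we may take $\tau>0$. For a state $\xi_B>0$, let $T(\zeta)=\xi_B^{\zeta/2}\tau_B^{-\zeta/2}\tau^{\zeta/2}$. This matrix is unitary when $\operatorname{Re}\zeta=0$, and $\norm{T(\zeta)}_2^2=\tr\xi_B=1$ when $\operatorname{Re}\zeta=1$. The three-lines theorem for Schatten norms~\cite{Beigi13} gives $\norm{T(\theta)}_{2/\theta}\le1$. By H\"older's inequality,
\begin{align*}
r^\theta\tr\sigma G(\tau)=\tr\left(\xi_B^{-\theta/2}\sigma\,\xi_B^{-\theta/2}\,T(\theta)T(\theta)^\dagger\right)\le\norm{\xi_B^{-\theta/2}\sigma\,\xi_B^{-\theta/2}}_\alpha,
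\end{align*}
which proves the first claim. By~\cite[Lemma 5]{HT16}, the infimum defining $N(\rho)$ is attained at some $\xi_B>0$, and the state $\omega\propto(\xi_B^{-\theta/2}\rho\,\xi_B^{-\theta/2})^\alpha$ satisfies $\omega_B=\xi_B$. Solving for $\rho$ gives Eq.~\eqref{eq:omega}.
\end{proof}

The integral representation comes next. Its proof continues a matrix power into the complex plane, a method that goes back to Epstein~\cite{Epstein73}.

\begin{lemma}\label{lem:integral}
Let $0<\omega\le\eta$ be matrices. For $z\ge0$ and $t\in[0,1]$, define
\begin{align*}
F(z):=\eta^{-\theta/2}(\omega+z\eta)^\theta\eta^{-\theta/2},\qquad\Delta_t:=\omega-t\eta,\qquad E_t^\pm:=\frac{\sin\pi\theta}{\pi}\,\eta^{-\theta/2}(\Delta_t)_\pm^\theta\,\eta^{-\theta/2}\ge0.
\end{align*}
Then for every $c\in[0,1]$ with $z+c>0$,
\begin{align}
\frac{F(z)}{(z+c)^\theta}=\Id+\int_c^1\frac{E_t^+\,dt}{(t-c)^\theta(t+z)}-\int_0^c\frac{E_t^-\,dt}{(c-t)^\theta(t+z)}.\label{eq:integral}
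\end{align}
\end{lemma}
\begin{proof}
For $\zeta\in\mathbb C\setminus[0,1]$, every point in the numerical range of $(\zeta\eta-\omega)/(\zeta-c)$ is a positive multiple of $(\zeta-t)/(\zeta-c)$ for some $t\in[0,1]$. Such a number is not in $(-\infty,0]$. Hence the principal power
\begin{align*}
\Psi(\zeta):=\left(\frac{\zeta\eta-\omega}{\zeta-c}\right)^\theta
\end{align*}
is holomorphic off $[0,1]$, with $\Psi(\infty)=\eta^\theta$ and $\Psi(\bar\zeta)=\Psi(\zeta)^\dagger$.

For $\operatorname{Im}\zeta>0$ we have $\Psi(\zeta)=(\zeta-c)^{-\theta}e^{i\pi\theta/2}K^\theta$, where $K=-i(\zeta\eta-\omega)$ and
\begin{align*}
K^\theta=\frac{\sin\pi\theta}{\pi}\int_0^\infty\lambda^{\theta-1}K(\lambda+K)^{-1}d\lambda .
\end{align*}
On the closed upper half-plane $K+K^\dagger\ge0$, so $\norm{K(\lambda+K)^{-1}}_\infty\le\min\{2,\norm{K}_\infty/\lambda\}$. By dominated convergence, $K^\theta$ extends continuously to the real axis. It follows that $\Psi(\zeta)=O(|\zeta-c|^{-\theta})$ near the cut, and that
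\begin{align*}
|t-c|^\theta\,\Psi(t\pm i0)=\begin{cases}(\Delta_t)_-^\theta+e^{\pm i\pi\theta}(\Delta_t)_+^\theta&\text{if }t>c,\\ e^{\mp i\pi\theta}(\Delta_t)_-^\theta+(\Delta_t)_+^\theta&\text{if }t<c.\end{cases}
\end{align*}
Since $\theta<1$, we can shrink the contour in Cauchy's formula onto the cut. For $z>0$ this gives
\begin{align*}
\Psi(-z)=\eta^\theta+\frac1{2\pi i}\int_0^1\frac{\Psi(t+i0)-\Psi(t-i0)}{t+z}\,dt,
\end{align*}
and conjugating by $\eta^{-\theta/2}$ yields Eq.~\eqref{eq:integral}. For $c>0$ we may let $z\to0$, because $\omega>0$ implies that $E_t^-=0$ for small $t$.
\end{proof}

For $z>0$ and $c\in(0,1]$, let
\begin{align*}
\ell_z(x):=(z+c)^{\theta-1}\left(z+c^{1-\theta}x\right)
\end{align*}
be the tangent to the convex function $x\mapsto(x^{1/\theta}+z)^\theta$ at $x=c^\theta$. If $\omega$ and $\eta$ commute, the following lemma holds with $W=\min\{F(z),\ell_z(1)\}$. For general matrices there need not be anything between two lower bounds and two upper bounds, and this is where Lemma~\ref{lem:integral} is needed.

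\begin{lemma}\label{lem:trunc}
In the setting of Lemma~\ref{lem:integral}, let $X:=F(0)$, $z>0$ and $c\in(0,1]$. There is a Hermitian matrix $W$ such that
\begin{align*}
\ell_z(X)\le W\le F(z)\qquad\text{and}\qquad z^\theta\le W\le\ell_z(1).
\end{align*}
\end{lemma}
\begin{proof}
We use Eq.~\eqref{eq:integral} for $F(z)$ with base point $0$, for $X$ with base point $1$, and for both with base point $c$. Since $\frac{z+c}{t+z}-\frac ct=\frac{z(t-c)}{t(t+z)}$, we obtain
\begin{align*}
F(z)-z^\theta&=\int_0^1u_zE_t^+\,dt,&u_z(t)&:=\frac{z^\theta}{t^\theta(t+z)},\\
\ell_z(1)-\ell_z(X)&=\int_0^1v_zE_t^-\,dt,&v_z(t)&:=\frac{(z+c)^{\theta-1}c^{1-\theta}}{t(1-t)^\theta},\\
F(z)-\ell_z(X)&=\int_0^cw_zE_t^-\,dt+\int_c^1w_zE_t^+\,dt,&w_z(t)&:=\frac{z(z+c)^{\theta-1}|t-c|^{1-\theta}}{t(t+z)}.
\end{align*}
By the last identity, we can define
\begin{align}
W:=\ell_z(X)+\int_0^cw_zE_t^-\,dt=F(z)-\int_c^1w_zE_t^+\,dt,\label{eq:W}
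\end{align}
and then $\ell_z(X)\le W\le F(z)$. The first two identities give
\begin{align}
W-z^\theta=\int_0^1(u_z-w_z1_{t>c})E_t^+\,dt,\qquad\ell_z(1)-W=\int_0^1(v_z-w_z1_{t<c})E_t^-\,dt.\label{eq:Wgaps}
\end{align}
Both weights are nonnegative, because for $t>c$ and for $t<c$ respectively,
\begin{align}
\frac{w_z}{u_z}=\left(\frac{z}{z+c}\cdot\frac{t-c}{t}\right)^{1-\theta}\le1,\qquad\frac{w_z}{v_z}=\frac{z}{t+z}\left(1-\frac tc\right)^{1-\theta}(1-t)^\theta\le1.\label{eq:ratios}
\end{align}
This proves the remaining two inequalities.
\end{proof}

We can now prove the continuity bound. From here on we assume $0<\epsilon<1-1/D$. For larger $\epsilon$ the trivial bound $\log D$ is attained, by a maximally entangled (or deterministic) state and the maximally mixed state. We write $s:=\epsilon/(1-\epsilon)$, and we denote the numerator and denominator in Eq.~\eqref{eq:Omega} by
\begin{align*}
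f(k):=\epsilon+(1-\epsilon)k^{-\theta},\qquad g(k):=\left((1-\epsilon)^\alpha k^{1-\alpha}+\epsilon^\alpha(D-k)^{1-\alpha}\right)^{1/\alpha}.
\end{align*}
Both decrease on $[1,(1-\epsilon)D]$, with $f(1)=1$ and $g((1-\epsilon)D)=D^{-\theta}$.

\begin{theorem}\label{th:main}
Let $\alpha\in(1,\infty)$, and let $\rho_{AB}$ and $\sigma_{AB}$ be states with $\frac12\norm{\rho-\sigma}_1\le\epsilon$. Let $D=d_A^2$, or $D=d_A$ if both states are classical on $A$. For every $k\in[1,(1-\epsilon)D]$,
\begin{align}
N(\rho)\ge f(k)\quad\Longrightarrow\quad N(\sigma)\ge g(k).\label{eq:pointwise}
\end{align}
Consequently,
\begin{align}
\left|\Hup(A|B)_\sigma-\Hup(A|B)_\rho\right|\le\Omega(\epsilon)=\frac1\theta\log\frac{f(k_*)}{g(k_*)}.\label{eq:main}
\end{align}
Here the unique maximizer in Eq.~\eqref{eq:Omega} is $k_*=\max\{1,k_0\}<(1-\epsilon)D$, where $k_0$ is the only solution in $(0,D)$ of
\begin{align}
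(D-k)^\alpha=s^\alpha k^\alpha+Ds^{\alpha-1}k^{\theta(\alpha-1)}.\label{eq:root}
\end{align}
\end{theorem}
\begin{proof}
Eq.~\eqref{eq:pointwise} is trivial for $k=(1-\epsilon)D$, so let $k<(1-\epsilon)D$ and put $c=1/k$. Suppose first that $\rho>0$. Take $\omega$ from Lemma~\ref{lem:dual} and let $\eta=\bar\omega$. By Eq.~\eqref{eq:twirl} the two preceding lemmas apply, and $\tr\rho X=N(\rho)$.

For $z>0$, the state $\tau=(\omega+z\eta)/(1+zD)$ has $\tau_B=\omega_B$. Thus $G(\tau)=(1+zD)^{-\theta}F(z)$, and Lemma~\ref{lem:dual} gives
\begin{align}
(1+zD)^\theta N(\sigma)\ge\tr\sigma F(z).\label{eq:test}
\end{align}
Let $P=(\rho-\sigma)_+$ and $Q=(\rho-\sigma)_-$, which have a common trace $\epsilon'\le\epsilon$. Since $\sigma=\rho-P+Q$, the matrix $W$ of Lemma~\ref{lem:trunc} satisfies
\begin{align}
\tr\sigma F(z)&=\ell_z(N(\rho))-\epsilon'\left(\ell_z(1)-z^\theta\right)+R(z),\label{eq:identity}\\
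R(z)&:=\tr\sigma(F(z)-W)+\tr\rho(W-\ell_z(X))+\tr P(\ell_z(1)-W)+\tr Q(W-z^\theta).\nonumber
\end{align}
All four terms of $R(z)$ are nonnegative. Therefore
\begin{align*}
(1+zD)^\theta N(\sigma)\ge\ell_z(N(\rho))-\epsilon\left(\ell_z(1)-z^\theta\right).
\end{align*}
This extends to singular $\rho$ by continuity, since mixing both states with the maximally mixed state does not increase their distance.

The function $\ell_z$ is affine and increasing. So $N(\rho)\ge f(k)=\epsilon+(1-\epsilon)c^\theta$ implies that $\ell_z(N(\rho))\ge\epsilon\ell_z(1)+(1-\epsilon)(z+c)^\theta$. Writing $1+zD=k(z+c)+(D-k)z$, we get
\begin{align*}
N(\sigma)\ge\frac{(1-\epsilon)(z+c)^\theta+\epsilon z^\theta}{\left(k(z+c)+(D-k)z\right)^\theta}.
\end{align*}
As $k<(1-\epsilon)D$, there is a $z>0$ with
\begin{align}
\frac{z}{z+c}=\left(\frac{\epsilon/(D-k)}{(1-\epsilon)/k}\right)^\alpha.\label{eq:z}
\end{align}
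For this $z$ the lower bound equals $g(k)^{\alpha(1-\theta)}=g(k)$, which proves Eq.~\eqref{eq:pointwise}.

If $N(\rho)\ge f((1-\epsilon)D)$, then $N(\rho)=f(k)$ for some $k\in[1,(1-\epsilon)D]$, and $N(\rho)/N(\sigma)\le f(k)/g(k)$. Otherwise the same inequality holds with $k=(1-\epsilon)D$, because $N(\sigma)\ge D^{-\theta}$. Taking logarithms and exchanging the two states proves the inequality in Eq.~\eqref{eq:main}.

It remains to find the maximizer. With $y=k/(D-k)$, define
\begin{align*}
\lambda_1:=\frac{sk^\theta}{1+sk^\theta},\qquad\lambda_2:=\frac{s^\alpha y^{\alpha-1}}{1+s^\alpha y^{\alpha-1}}.
\end{align*}
Then
\begin{align}
L(k):=\frac1\theta\log\frac{f(k)}{g(k)}=\frac{(1-\theta)\log(1-\lambda_2)-\log(1-\lambda_1)}{\theta},\qquad kL'(k)=\lambda_1-(1+y)\lambda_2.\label{eq:L}
\end{align}
Clearing denominators shows that $L'(k)$ has the sign of the left side of Eq.~\eqref{eq:root} minus the right side. This difference is strictly decreasing in $k$, positive at $0$, and negative at $(1-\epsilon)D$.
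\end{proof}

By Eq.~\eqref{eq:root}, $\Omega(\epsilon)$ equals the expression in Eq.~\eqref{eq:CL} exactly when
\begin{align}
(D-1)^\alpha\le s^\alpha+Ds^{\alpha-1}.\label{eq:kone}
\end{align}
For fixed $\epsilon$ and $D$, this holds for all $\alpha$ close to $1$. The limit $\alpha\to1$ therefore recovers the optimal von Neumann bound of~\cite{Berta26}.

The next corollary gives a slightly weaker bound in closed form. As $\alpha\to\infty$, it tends to the min-entropy bound $\log(1+\epsilon D)$ of~\cite{MD22}.

\begin{corollary}\label{cor:closed}
For $\alpha\in(1,\infty)$ and $0<\epsilon<1-1/D$,
\begin{align*}
\Omega(\epsilon)<\frac{\alpha}{\alpha-1}\log\left((1-\epsilon^\alpha)^{1/\alpha}+\epsilon D^{(\alpha-1)/\alpha}\right).
\end{align*}
The right side is at most each of the bounds given by Eqs.~\eqref{eq:MD} and~\eqref{eq:BCGM}.
\end{corollary}
\begin{proof}
Let $\kappa=(1-\epsilon^\alpha)^\theta$ and $m=(1-\epsilon^\alpha)^{1/\alpha}$. We have $g^\alpha>(f-\epsilon)^\alpha+(\epsilon D^{-\theta})^\alpha$, and $(\kappa,\epsilon^{\alpha-1})$ is a unit vector in the $1/\theta$-norm. H\"older's inequality gives $g>\kappa(f-\epsilon)+\epsilon^\alpha D^{-\theta}$, that is,
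\begin{align*}
f<\frac g\kappa+\left(\epsilon-\frac{\epsilon^\alpha}{\kappa D^\theta}\right).
\end{align*}
The bracket is nonnegative, since $\kappa D^\theta\ge1$. Dividing by $g\ge D^{-\theta}$ yields $f/g<m+\epsilon D^\theta$, as claimed.

Clearly $m+\epsilon D^\theta\le C_1$. H\"older's inequality gives $m+\epsilon^{1+\theta}\le(1+\epsilon)^\theta$, so $m+\epsilon D^\theta\le C_2$. Convexity gives $(m+\epsilon D^\theta)^\alpha\le(1+\epsilon)^{\alpha-1}(m^\alpha+\epsilon D^{\alpha-1})\le C_3^\alpha$.

For Eq.~\eqref{eq:MD}, let $\Gamma=(1+\epsilon)\log(1+\epsilon)-\epsilon\log\epsilon$. Then $m+\epsilon\le(1+\epsilon)^\theta+\epsilon(1-\epsilon^\theta)\le1+\theta\Gamma$. Using the concavity of $x^\beta$, the identity $\beta\theta=1-\beta$, and $e^x\ge1+x$, we find
\begin{align*}
(m+\epsilon D^\theta)^\beta\le1+(1-\beta)\Gamma+\epsilon^\beta(D^{1-\beta}-1)\le(1+\epsilon)^{1-\beta}(1+\epsilon^\beta D^{1-\beta})-\epsilon.
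\end{align*}
The last expression increases with $\epsilon$, and $\epsilon\le\sqrt{2\epsilon}$.
\end{proof}

\section{Tightness of the bound}

Let $M(\epsilon)$ be the optimal bound, that is, the supremum of the left side of Eq.~\eqref{eq:main} over all systems $B$ and all pairs of states of the given setting at distance at most $\epsilon$.

Let $\Sigma_D$ be the set of real $k$ such that $k\Id$ is a sum of $D$ orthogonal projections on some nonzero Hilbert space. The projections need not commute. Kruglyak, Rabanovich and Samo\u{\i}lenko~\cite{KRS02} proved that $\Sigma_2=\{0,1,2\}$, that $\Sigma_3=\{0,1,\frac32,2,3\}$, and that for $D\ge4$
\begin{align*}
\Sigma_D=\{x_i\}_{i\ge0}\cup[k_-,k_+]\cup\{D-x_i\}_{i\ge0},\qquad k_\pm=\frac{D\pm\sqrt{D^2-4D}}{2},
\end{align*}
where the sequence $x_0=0$, $x_{i+1}=D/(D-x_i)$ increases to $k_-$. They also proved that every rational point of $\Sigma_D$ is realized in finite dimension. Note that $[2,D-2]\subseteq[k_-,k_+]$.

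\begin{theorem}\label{th:tight}
For $\alpha\in(1,\infty)$ and $0<\epsilon<1-1/D$, the following hold in both settings.
\begin{enumerate}
\item[(i)] $M(\epsilon)=\Omega(\epsilon)$ if and only if $k_*\in\Sigma_D$.
\item[(ii)] In all cases, $M(\epsilon)\ge\left(1-\log\frac{D}{D-1}\right)\Omega(\epsilon)\ge\left(1-\frac1{D-1}\right)\Omega(\epsilon)$.
\item[(iii)] As $\epsilon\to0$, both $M(\epsilon)/\epsilon$ and $\Omega(\epsilon)/\epsilon$ tend to $D^\theta/\theta$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $k\in\Sigma_D\cap[1,D)$ be rational, and let $P_1,\dots,P_D$ be projections on $\mathbb C^n$ with sum $k\Id$. Let $A'$ have dimension $r$. Let $\Phi_1,\dots,\Phi_D$ project onto the Bell basis of $AA'$ if $r=d_A$, and onto the classical basis if $r=1$. Put $B_0=A'\otimes\mathbb C^n$. The projection $\Pi=\sum_j\Phi_j\otimes P_j$ on $AB_0$ has rank $kn$, and $\tr_A\Pi=(k/r)\Id$. With a classical bit added to $B_0$, define
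\begin{align*}
\rho&=(1-\epsilon)\frac{\Pi}{kn}\otimes\proj0+\epsilon\,\frac{\Phi_1\otimes\Id}{n}\otimes\proj1,\\
\sigma&=\left((1-\epsilon)\frac{\Pi}{kn}+\epsilon\,\frac{\Id-\Pi}{(D-k)n}\right)\otimes\proj0.
\end{align*}
These states are at distance $\epsilon$.

If a state $\tau$ on $AB_0$ has $\tr_A\tau^\alpha\propto\Id$, then $N(\tau)=n^\theta\norm{\tau}_\alpha$. Indeed, the maximally mixed $\xi_{B_0}$ gives the upper bound, and Lemma~\ref{lem:dual} with $G(\tau^\alpha/\tr\tau^\alpha)$ gives the lower bound. Moreover, $N(\sum_yp_y\tau_y\otimes\proj y)=\sum_yp_yN(\tau_y)$ for a classical register in the conditioning system~\cite{Lennert13}. Hence $N(\rho)=f(k)$ and $N(\sigma)=g(k)$. The rational points are dense in $\Sigma_D$, so
\begin{align}
M(\epsilon)\ge L(k)\qquad\text{for all }k\in\Sigma_D\cap[1,D).\label{eq:lower}
\end{align}
This proves that $k_*\in\Sigma_D$ is sufficient. Its necessity is proved in Appendix~\ref{app:necessity}.

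(ii) By (i) we may assume that $k_*\notin\Sigma_D$, and in particular that $k_*>1$. The endpoints of any gap of $\Sigma_D$ in $[1,D]$ have ratio at most $D/(D-1)$. This is immediate for $D\le3$. For $D\ge4$, the ratio is $D/(x_i(D-x_i))$ for some $i\ge1$, and $1\le x_i\le2$. So there is a $k\in\Sigma_D\cap[1,k_*]$ with $k_*/k\le D/(D-1)$. Since $\lambda_1$ is increasing, Eq.~\eqref{eq:L} gives
\begin{align*}
L(k_*)-L(k)\le\lambda_1(k_*)\log\frac{D}{D-1}.
\end{align*}
At $k_*$ we have $L'=0$, and thus $\lambda_2\le\lambda_1$. By Eq.~\eqref{eq:L} again, $L(k_*)\ge-\log(1-\lambda_1(k_*))\ge\lambda_1(k_*)$. The claim now follows from Eq.~\eqref{eq:lower}.

(iii) Corollary~\ref{cor:closed} gives $M(\epsilon)\le\Omega(\epsilon)\le\epsilon D^\theta/\theta$. For the lower bound, take the pair from (i) with $k=1$ and distance $\delta=\sqrt\epsilon$. Its values of $N$ are $1$ and $1-\delta+O(\delta^\alpha)$. Use this pair with probability $\delta$, use the maximally mixed state for both otherwise, and record the choice in the conditioning system. The new states are at distance $\epsilon$, and the ratio of their values of $N$ is
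\begin{align*}
\frac{(1-\delta)D^{-\theta}+\delta}{(1-\delta)D^{-\theta}+\delta\left(1-\delta+O(\delta^\alpha)\right)}=1+\epsilon D^\theta+o(\epsilon).
\end{align*}
Taking the logarithm completes the proof.
\end{proof}

For fixed $\alpha$ and $\epsilon$, evaluating Eq.~\eqref{eq:root} at $k=2$ and $k=D-2$ shows that $k_*\in[2,D-2]$ for all large $D$. Our bound is then exactly optimal. It is also exactly optimal, in every dimension, whenever Eq.~\eqref{eq:kone} holds. The example in the introduction follows by evaluating Eq.~\eqref{eq:root} at $k_\pm=8\pm4\sqrt3$. The expression in Eq.~\eqref{eq:CL} has slope $1/\theta$ at $\epsilon=0$, so by (iii) it fails as a bound for every $\alpha>1$ once $\epsilon$ is small.

Theorem~\ref{th:tight} also limits what any other formula can achieve. Let $D\ge4$. As $\epsilon$ grows from $0$, $k_*$ decreases continuously from $D$ to $1$, and $\Omega$ is real analytic while $k_*>1$. The difference $\Omega-M$ has isolated zeros which accumulate at the point where $k_*=k_+$. Hence $M$ does not consist of finitely many pieces that are each analytic up to their endpoints.

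\section{Conclusion}

We obtained a continuity bound for the sandwiched R\'enyi conditional entropy of order $\alpha>1$, and we characterized the parameters for which it is optimal. The exact value of $M(\epsilon)$ remains open when $k_*$ lies in a gap of $\Sigma_D$. For fixed $\alpha$ and $d_A$ this includes all sufficiently small $\epsilon$, where we have determined $M(\epsilon)$ to leading order.

\appendix

\section{Necessity of the condition $k_*\in\Sigma_D$}\label{app:necessity}

We use two standard facts about matrices $K,K'\ge0$. For $\nu\in(0,1)$ and every projection $\Pi$ with complement $\Pi^\perp$,
\begin{align}
\min_{\Lambda}\left(\tr\Lambda^\perp K+\tr\Lambda K'\right)&\le\tr K^{1-\nu}K'^{\,\nu},\label{eq:chernoff}\\
\tr K^{1-\nu}K'^{\,\nu}&\le(\tr\Pi K)^{1-\nu}(\tr\Pi K')^\nu+(\tr\Pi^\perp K)^{1-\nu}(\tr\Pi^\perp K')^\nu,\label{eq:dpi}
\end{align}
where the minimum is over projections. The first is due to Audenaert et al.~\cite{Audenaert07}, and the second is data processing~\cite{TomamichelBook}. For $\nu=1/2$, both also hold with the fidelity $\Vert\sqrt K\sqrt{K'}\Vert_1$ in place of $\tr\sqrt K\sqrt{K'}$.

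\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{th:tight}(i)]
Suppose that $M(\epsilon)=\Omega(\epsilon)$. Write $k=k_*$ and $c=1/k$. Since $1\in\Sigma_D$, we may assume that $c<1$. Take a sequence of pairs $\rho,\sigma>0$ at distance at most $\epsilon$, on varying systems $B$, with $N(\rho)/N(\sigma)\to f(k)/g(k)$. We keep the notation from the proof of Theorem~\ref{th:main}, mostly suppress the sequence index $n$, and pass to subsequences freely. Because the maximizer is unique, Eq.~\eqref{eq:pointwise} forces $N(\rho)\to f(k)$ and $N(\sigma)\to g(k)$. Let $p=\epsilon/f(k)\in(0,1)$.

\medskip\noindent\emph{Step 1: the remainder vanishes for every $z$.}
Let $z_*$ solve Eq.~\eqref{eq:z}. Eqs.~\eqref{eq:test} and~\eqref{eq:identity} show that $\epsilon'\to\epsilon$ and $R(z_*)\to0$. By Eqs.~\eqref{eq:W} and~\eqref{eq:Wgaps}, each term of $R(z)$ is the integral of a nonnegative function that does not depend on $z$ against one of the weights
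\begin{align}
w_z\asymp\frac{|t-c|^{1-\theta}}{t},\qquad u_z-w_z1_{t>c}\asymp t^{-\theta},\qquad v_z-w_z1_{t<c}\asymp(1-t)^{-\theta}.\label{eq:weights}
\end{align}
Here $\asymp$ means that the ratio lies between positive constants depending only on $z$, $c$ and $\theta$. The last two estimates follow from Eq.~\eqref{eq:ratios}, which gives $w_z/u_z\le(\frac z{z+c})^{1-\theta}$ for $t>c$, and $\frac{t}{t+z}\le1-w_z/v_z\le t(\frac1z+\frac1c+1)$ for $t<c$.

Hence $R(z)\to0$ for every $z>0$, and Eq.~\eqref{eq:identity} gives $\tr\sigma F(z)\to(1-\epsilon)(z+c)^\theta+\epsilon z^\theta$. Comparing Eq.~\eqref{eq:weights} with Eq.~\eqref{eq:integral} at the base points $0$ and $1$, we also get $\tr QF(z)\to\epsilon z^\theta$ and $\tr PF(z)\to\epsilon(1+z)^\theta$. Now $\rho=\sigma+P-Q$ and Eq.~\eqref{eq:omega} imply that
\begin{align}
\tr\omega^{1-\theta}(\omega+z\eta)^\theta\to p(1+z)^\theta+(1-p)(1+kz)^\theta\qquad\text{for all }z>0.\label{eq:limit}
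\end{align}
Also $\tr\omega^{1-\theta}\eta^\theta=1/N(\rho)\to p+(1-p)k^\theta$. Finally, since $\tr\rho(W-\ell_z(X))\to0$, along a subsequence
\begin{align}
\tr\omega^{1-\theta}(\Delta_t)_-^\theta\to0\qquad\text{for almost every }t\in(0,c).\label{eq:orth}
\end{align}
The functions $h_n(t)=\tr(\Delta_t)_+=\max_\Pi\tr\Pi\Delta_t$ are convex and $D$-Lipschitz on $[0,1]$, with $h_n(0)=1$ and $h_n(1)=0$. We may assume that they converge uniformly to a function $h$.

\medskip\noindent\emph{Step 2: $h$ is affine on $[0,c]$, and $h(c)\le p(1-c)$.}
Fix $t$ as in Eq.~\eqref{eq:orth}. By Eqs.~\eqref{eq:chernoff} and~\eqref{eq:dpi}, the fidelity between $\omega$ and $(\Delta_t)_-$ tends to $0$. This fidelity does not change when $(\Delta_t)_+$ is added to $\omega$. By Eq.~\eqref{eq:chernoff}, there are thus projections $\Lambda$ with
\begin{align*}
\tr\Lambda^\perp\omega+\tr\Lambda^\perp(\Delta_t)_++\tr\Lambda(\Delta_t)_-\to0.
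\end{align*}
It follows that $\tr\Lambda\Delta_t\to h(t)$, and so $\tr\Lambda\eta\to\gamma:=(1-h(t))/t$. For $t'\in[0,t]$ we have $h(t')\ge\lim\tr\Lambda\Delta_{t'}=1-\gamma t'$, and convexity gives the reverse inequality. As $t$ can be arbitrarily close to $c$, we conclude that $h(t')=1-\gamma t'$ on $[0,c]$.

By Eq.~\eqref{eq:dpi} for $\Lambda$, the limit in Eq.~\eqref{eq:limit} is at most $(1+\gamma z)^\theta$. Letting $z\to0$ shows that $\gamma\ge p+(1-p)k$, which means that $h(c)\le p(1-c)$.

\medskip\noindent\emph{Step 3: $h(t)=p(1-t)$ on $[c,1]$.}
Step 2 and convexity give $h(t)\le p(1-t)$ on this interval. Let
\begin{align*}
\psi_n(t)=\tr\omega^{1-\theta}(\Delta_t)_+^\theta\in[0,1],\qquad\psi(t)=p(1-t)^\theta+(1-p)(1-kt)_+^\theta .
\end{align*}
Apply Eq.~\eqref{eq:integral} with base point $0$ to $(\omega,\eta)$ and to the scalar pairs $(1,1)$ and $(1,k)$. The limits from Step 1 then give
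\begin{align*}
\int_0^1\frac{\psi_n(t)-\psi(t)}{t^\theta(t+z)}\,dt\to0\qquad\text{for all }z>0.
\end{align*}
The functions $1/(t+z)$ span a dense subspace of $C[0,1]$, so $t^{-\theta}\psi_n\,dt\to t^{-\theta}\psi\,dt$ weakly.

Eq.~\eqref{eq:dpi} for the support projection of $(\Delta_t)_+$ gives $\psi_n\le(h_n-th_n')^{1-\theta}h_n^\theta$ wherever $h_n$ is differentiable. By convexity, $h_n'\to h'$ boundedly almost everywhere. Therefore $\psi\le(h-th')^{1-\theta}h^\theta$ almost everywhere. Dividing by $(1-t)^\theta$ and letting $t\to1$ yields $p\le-h'(1^-)$. By convexity, $h(t)\ge p(1-t)$.

\medskip\noindent\emph{Step 4: construction of the projections.}
Write $\approx$ when a difference tends to $0$ in trace norm. Let $\Pi$ and $\Pi'$ be the support projections of $(\Delta_t)_+$ at the midpoints of $[0,c]$ and $[c,1]$. The nonnegative function
\begin{align*}
h_n(t)-\tr\Pi\Delta_t=\tr\Pi^\perp(\Delta_t)_++\tr\Pi(\Delta_t)_-
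\end{align*}
has values at $0$ and $c$ whose sum is $h_n(0)+h_n(c)-2h_n(c/2)$, and this tends to $0$ by Step 2. By the Cauchy--Schwarz inequality, $\Pi\Delta_t\approx(\Delta_t)_+$ for $t\in\{0,c\}$. Step 3 gives the same for $\Pi'$ and $t\in\{c,1\}$. With $J=(\Delta_c)_+$, these four relations imply
\begin{align*}
\Pi\omega\approx\omega,\qquad c\,\Pi\eta\approx\omega-J,\qquad(1-c)\Pi'\eta\approx J.
\end{align*}
The right sides are Hermitian. Hence
\begin{align}
\Pi\eta\approx\eta\Pi,\qquad\Pi'\eta\approx\eta\Pi',\qquad\left(c\,\Pi+(1-c)\Pi'\right)\eta\approx\omega,\qquad\Pi^\perp\Pi'\eta\approx0.\label{eq:approx}
\end{align}

We finish by passing to a tracial state, as is common in the study of quantum correlations~\cite{DPP19}. Consider the universal unital C$^*$-algebra generated by projections $e_j,e_j'$ for $1\le j\le D$. Let $\pi_n$ be the representation $e_j\mapsto S_j\Pi S_j^\dagger$, $e_j'\mapsto S_j\Pi'S_j^\dagger$, and let $\varphi$ be a weak$^*$ limit point of the states $\tr(\pi_n(\cdot)\eta)/D$. Since $\eta$ commutes with each $S_j$, Eq.~\eqref{eq:approx} shows that $\varphi$ is tracial. Together with Eq.~\eqref{eq:twirl}, it also shows that $\varphi(x^*x)=0$ for
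\begin{align*}
x=(1-e_j)e_j'\qquad\text{and}\qquad x=1-c\sum_j(e_j-e_j')-\sum_je_j'.
\end{align*}
As $\varphi$ is tracial, these elements vanish in its GNS representation. There, each $e_j-e_j'$ is a projection, and $c\sum_j(e_j-e_j')+\sum_je_j'=\Id$.

By positivity, all other terms of this sum vanish on the range of any $e_i'$. So $e'=\sum_je_j'$ is a projection orthogonal to every $e_j-e_j'$. It is not the identity, because $\varphi(e')=\lim\tr\Pi'\eta=h(c)/(1-c)=p<1$. On the range of $\Id-e'$, the $D$ projections $e_j-e_j'$ sum to $k\Id$. Thus $k\in\Sigma_D$.
\end{proof}

\section{Optimal bound for a classical conditioning system}\label{app:classical}

When $B$ is classical, only integer values of $k$ occur, and the optimal bound can be found for all parameters. This covers Arimoto's conditional entropy of probability distributions. Let $d=d_A$. For $a\in[0,d^{-\theta}]$ and $k\in\{1,\dots,d\}$, define $b_k(a)\ge a$ by $k\,b_k^{1/\theta}+(d-k)a^{1/\theta}=1$.

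\begin{theorem}\label{th:classical}
Let $\alpha\in(1,\infty)$ and $\epsilon\in(0,1)$. The maximum of $|\Hup(A|B)_\sigma-\Hup(A|B)_\rho|$ over all classical systems $B$ and all states with $\frac12\norm{\rho-\sigma}_1\le\epsilon$ equals $-\frac1\theta\log\mu$, where
\begin{align*}
\mu:=\max_{0\le a\le d^{-\theta}}\ \min_{k\in\{1,\dots,d\}}\frac{(1-\epsilon)b_k(a)+\epsilon a}{f(k)}.
\end{align*}
It is attained by states that are also classical on $A$.
\end{theorem}
\begin{proof}
For $\rho=\sum_y\rho_y\otimes\proj y$, we have $N_0(\rho):=e^{-\theta\Hup(A|B)_\rho}=\sum_y\norm{\rho_y}_\alpha$. Let $a$ attain the maximum, and note that $\mu\ge a$. The affine function $\ell(x)=\mu x+s(\mu-a)$ has nonnegative coefficients, and the definition of $\mu$ says that $\ell(k^{-\theta})\le b_k(a)$ for all $k$.

Choose $X_y\ge0$ with $\norm{X_y}_{1/\theta}\le1$ and $\tr\rho_yX_y=\norm{\rho_y}_\alpha$, and put $W_y=\max\{a,\ell(X_y)\}$. If exactly $k\ge1$ eigenvalues of $\ell(X_y)$ exceed $a$, Minkowski's inequality gives
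\begin{align*}
\tr W_y^{1/\theta}\le k\,\ell(k^{-\theta})^{1/\theta}+(d-k)a^{1/\theta}\le1.
\end{align*}
If none does, then $\tr W_y^{1/\theta}=da^{1/\theta}\le1$. Since $a\le W_y\le\ell(1)$, H\"older's inequality yields
\begin{align*}
N_0(\sigma)\ge\sum_y\tr\sigma_yW_y\ge\ell(N_0(\rho))-\epsilon\,(\ell(1)-a)=\mu N_0(\rho),
\end{align*}
which is the claimed bound.

Each $b_k$ is concave. By the minimax theorem, there are weights $p_k\ge0$ with sum $1-\epsilon$ such that
\begin{align*}
\max_a\left(\epsilon a+\sum_kp_kb_k(a)\right)=\mu\left(\epsilon+\sum_kp_kk^{-\theta}\right).
\end{align*}
Let $a$ now attain this maximum. It is positive because $b_k'(0)=0$. For $k<d$, put
\begin{align*}
q_k=-p_kb_k'(a)=p_k\,\frac{d-k}{k}\left(\frac{a}{b_k(a)}\right)^{1/(\alpha-1)},
\end{align*}
and put $q_d=\epsilon-\sum_{k<d}q_k$. By optimality $q_d\ge0$, and $q_d=0$ unless $a=d^{-\theta}$.

We define diagonal blocks as follows. Let $\rho_0$ have a single entry $\epsilon$, and let $\sigma_0=0$. For $1\le k\le d$, let $\rho_k$ have $k$ entries equal to $p_k/k$. Obtain $\sigma_k$ from $\rho_k$ by spreading the mass $q_k$ evenly over the other $d-k$ entries, or over all entries if $k=d$. The resulting states are at distance $\epsilon$. The equality case of H\"older's inequality gives $\norm{\sigma_k}_\alpha=p_kb_k(a)+q_ka$, and summing over $k$ yields $N_0(\sigma)=\mu N_0(\rho)$.
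\end{proof}

\end{document}
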